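\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Colours and Multiplicity in the Dimension Growth of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\restate}[2]{\medskip\noindent\textbf{Proof of Theorem \ref{#1}}\par\smallskip\noindent\emph{Statement.} #2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\maketitle

\begin{abstract}
The dimension of a metric space $X$ at scale $\lambda$ can be measured by the number of colours needed to keep monochromatic $\lambda$-clusters uniformly bounded, or by the multiplicity of uniformly bounded covers with Lebesgue number $\lambda$. The resulting functions are the \emph{dimension growth} $d_X$ and the \emph{asymptotic dimension growth} $\ad_X$. Dranishnikov and Sapir asked whether the two always have the same growth, for groups or for general metric spaces. We show that the answer is no in both cases. There is a locally finite graph $X$ with $\ad_X(\lambda)=O(\lambda)$ and $d_X(1)=\infty$, and the linear rate is the slowest for which this can happen. For every non-decreasing function $\Phi$, there is a $4$-generated group $G$ that satisfies no inequality of the form $d_G(\lambda)\le\Phi(\ad_G(a\lambda))+c$, although $d_G$ grows as slowly as one wishes.

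\vspace{1ex}\noindent\textbf{Keywords:} asymptotic dimension, dimension growth, shift graphs, Ramsey's theorem, diagonal products.
\end{abstract}

\section{Introduction}

Graphs in this article carry their path metrics and finitely generated groups carry word metrics. A family of subsets of a metric space is \emph{uniformly bounded} if the diameters of its members have a common finite upper bound.

\begin{definition}[Dimension growth, asymptotic dimension growth]
Let $X$ be a metric space and $\lambda>0$. The \emph{$\lambda$-clusters} of a colouring of $X$ are the classes of the equivalence relation generated by the pairs of points that have the same colour and are at distance at most $\lambda$. We write $d_X(\lambda)$ for the least $n$ such that some colouring with $n+1$ colours has uniformly bounded $\lambda$-clusters.

A cover of $X$ has \emph{Lebesgue number} $\lambda$ if every set of diameter at most $\lambda$ lies in one of its members. We write $\ad_X(\lambda)$ for the least $n$ such that some uniformly bounded cover with Lebesgue number $\lambda$ covers no point more than $n+1$ times. Either value is $\infty$ if there is no such $n$.
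\end{definition}

Both functions are non-decreasing and tend to the asymptotic dimension of $X$, so they are of interest when that dimension is infinite. The function $d_X$ goes back to Gromov \cite{Gromov}. Dranishnikov \cite{Dran} studied $\ad_X$ and showed that polynomial growth of $\ad_G$ implies Yu's property A, and Ozawa \cite{Ozawa} extended this to subexponential growth. See \cite{ANWZ} for a characterisation of $\ad_X$, and \cite{GMRS} for a discussion of the coloured and uncoloured notions in connection with Borel hyperfiniteness.

Thickening the clusters of a colouring gives a cover, and hence $\ad_X(\lambda/2)\le d_X(\lambda)$. In the other direction, a cover of multiplicity $m$ can be turned into a colouring with $m$ colours, but the classical argument divides the scale by a factor of order $m$ (Observation \ref{obsColour}). This does no harm when $m$ stays bounded. For growth questions it matters whether the loss is real.

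\begin{definition}[Growth]
Two non-decreasing functions $f$ and $g$ have the \emph{same growth} if there are constants $a,c>0$ such that $f(\lambda)\le g(a\lambda)+c$ and $g(\lambda)\le f(a\lambda)+c$ for all $\lambda$.
\end{definition}

Dranishnikov and Sapir \cite[Question 1.5]{DS} asked whether $d_X$ and $\ad_X$ have the same growth, for groups or for general metric spaces. The description by separated families is sometimes listed among the equivalent definitions of asymptotic dimension growth \cite{WWZZ}. To our knowledge, no example separating the two functions was known.

We answer both parts of the question in the negative. For general spaces a short argument with shift graphs suffices (Theorem \ref{thmGraph}). That example has unbounded degrees, and its dimension comes from finite pieces, so it does not carry over to groups. For groups (Theorem \ref{thmGroup}) we need a periodic and arc-transitive substitute for the shift graph, for which the lower bound combines Ramsey's theorem with Lebesgue's covering theorem (Theorem \ref{thmBlock}). We then place infinitely many of these graphs, at widely separated scales, in one finitely generated group.

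Section \ref{secResults} states the results and explains the constructions. The tools are gathered in Appendix \ref{appPrelim} and the proofs are in Appendix \ref{appProofs}.

\subsection{Notational note}

We put $[n]=\{1,\dots,n\}$ and write $B(x,r)$ for the closed ball. Subsets of a metric space have the induced metric, and $\Z^T$ has the $\ell_\infty$ metric. The group of all maps $x\mapsto(\pm x_{\pi(j)}+z_j)_{j\in[T]}$, with $\pi$ a permutation and $z\in\Z^T$, is denoted by $A_T$. It acts on $\Z^T$ by isometries with finite point stabilisers, and it contains the translations as a subgroup of finite index. The cyclic group of order $m$ is $\Z_m$, and wreath products are restricted.

\section{Our Results}\label{secResults}

\subsection{Metric spaces}

\begin{theorem}\label{thmGraph}
There is a connected, locally finite graph $X$ such that, for every positive integer $\lambda$,
\[
\ad_X(\lambda)\le 4\lambda+3\qquad\text{and}\qquad d_X(\lambda)=\infty .
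\]
The first bound is attained by a cover whose members have diameter at most $10\lambda$. On the other hand, if a metric space $X$ satisfies $\liminf_{\lambda\to\infty}\ad_X(\lambda)/\lambda=0$, then $d_X(\lambda)$ is finite for every $\lambda$.
\end{theorem}

The vertices of our graph are words, and an edge shifts a word by one letter. A few shifts can only move letters that are already present into the middle of a word, and this keeps the multiplicity small. The lower bound is the Ramsey argument that Erd\H{o}s and Hajnal \cite{EH} used for the chromatic number of shift graphs. Moore used it in the same way to produce long monochromatic paths in $\bigoplus\Z$ \cite[Theorem 3.8]{DS}. Gaps between local and global numbers of colours are well known in finite graph theory \cite{EFHKRS,GSU}.

\subsection{Periodic graphs}

A finitely generated group has a finite value of $d_G$ at every scale, and the diameter of the clusters is not restricted. So a lower bound has to come from unbounded pieces of bounded degree. The next theorem supplies them. Given a colouring of the vertices of a graph, its \emph{two-step clusters} are the classes of the equivalence relation generated by the pairs of vertices that have the same colour and are joined by a walk of length exactly two.

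\begin{theorem}\label{thmBlock}
Let $h,t\ge1$ and $n=2h+1$. There are an integer $T$, a graph $Y$ with an action of $A_T$, and an equivariant map $c:V(Y)\to\Z^T$ with the following properties.
\begin{enumerate}
\item[(i)] The action is transitive on vertices and on ordered pairs of adjacent vertices, and some involution in $A_T$ exchanges the ends of an edge.
\item[(ii)] The map $c$ takes at most $n$ values on each ball of radius $h$.
\item[(iii)] For every colouring of $V(Y)$ with $t$ colours, the images under $c$ of the two-step clusters are not uniformly bounded.
\end{enumerate}
\end{theorem}

The bound in (ii) does not depend on $t$. Thus $Y$ has covers of small multiplicity over a long range of scales, while it needs many colours at the smallest of them.

\subsection{Groups}

\begin{theorem}\label{thmGroup}
Let $\Phi:\N\to\N$ be non-decreasing and let $\psi:\R_+\to\R_+$ be non-decreasing and unbounded. There are a $4$-generated group $G$ and scales $\lambda_i\to\infty$ such that $d_G(\lambda)\le\psi(\lambda)$ for all large $\lambda$, and
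\[
d_G(\lambda_i)\ \ge\ i+\Phi\big(\ad_G(i\lambda_i)\big)\qquad\text{for every }i\ge1 .
\]
\end{theorem}

To prove this we stretch the edges of $Y$ by amalgamating a group of its automorphisms with a lamplighter group, along a vertex stabiliser whose non-trivial elements are long in the lamplighter. The group $G$ is a diagonal product of a sequence of such amalgams. Separating two lamp generators so that they commute at short range is an idea of B.~H. and H.~Neumann \cite{NN}, and we use it in the form found in the diagonal products of Brieussel and Zheng \cite{BZ}.

Given $a$ and $c$, any $i>\max\{a,c\}$ violates the inequality in the following corollary at $\lambda=\lambda_i$. Property A follows from \cite{Dran} on taking $\psi(\lambda)=\lambda$.

\begin{corollary}
For every non-decreasing $\Phi$ there is a $4$-generated group $G$ with property A for which no constants $a,c$ satisfy $d_G(\lambda)\le\Phi(\ad_G(a\lambda))+c$ for all $\lambda$. In particular, $d_G$ and $\ad_G$ need not have the same growth.
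\end{corollary}

The choice $\Phi(x)=x^2$ shows that allowing a multiplicative constant in the definition of growth does not change the answer. We do not know whether there is an amenable or a finitely presented example.

\appendix

\section{Preliminaries}\label{appPrelim}

It is convenient to work with partitions in place of covers.

\begin{definition}
For a metric space $X$ and $r>0$, let $\mu_X(r)$ be the least $m$ for which $X$ has a uniformly bounded partition such that every set of diameter at most $r$ meets at most $m$ parts.
\end{definition}

The function $\mu_X$ is non-decreasing. The first two observations are standard (compare \cite[Theorem 19]{BD}), and we include the proofs to fix the constants.

\begin{observation}\label{obsCover}
We have $\ad_X(r)+1\le\mu_X(2r)$ and $\mu_X(r)\le\ad_X(2r)+1$.
\end{observation}
\begin{proof}
For the first inequality, replace each part $U$ by $\bigcup_{x\in U}B(x,r)$. For the second, assign each point $x$ to a member of the cover that contains $B(x,r)$. If $E$ has diameter at most $r$, then every member assigned to a point of $E$ contains all of $E$.
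\end{proof}

\begin{observation}\label{obsColour}
If $\mu_X(2m\lambda)\le m$, then $d_X(\lambda)\le m-1$.
\end{observation}
\begin{proof}
Let $\mathcal A_j(x)$ be the set of parts that meet $B(x,j\lambda)$, for $0\le j\le m$. These sets increase with $j$ and have between $1$ and $m$ elements. Colour $x$ by the least $j<m$ with $\mathcal A_j(x)=\mathcal A_{j+1}(x)$. If $x$ and $y$ have colour $j$ and are at distance at most $\lambda$, then $\mathcal A_j(x)\subseteq\mathcal A_{j+1}(y)=\mathcal A_j(y)$, and vice versa. So $\mathcal A_j$ is constant on each cluster, and the cluster lies within distance $m\lambda$ of a single part.
\end{proof}

A space of asymptotic dimension at most $n$ has $\mu_X(r)\le n+1$ for all $r$ \cite[Theorem 19]{BD}. The asymptotic dimension of a countable group is the same for all proper left-invariant metrics. It is monotone under passing to subgroups, subadditive in extensions, zero for locally finite groups, and equal to $T$ for $\Z^T$ \cite{DSm}. These facts give the next observation.

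\begin{observation}\label{obsDim}
Let $H$ be a subgroup of a finitely generated group, with the induced metric, and let $r>0$. If $H$ is isomorphic to a subgroup of $A_T$, then $\mu_H(r)\le T+1$. If $H\cong\Sigma\wr\Z$ with $\Sigma$ finite, then $\mu_H(r)\le2$.
\end{observation}

We use three classical theorems in the following forms.
\begin{itemize}
\item (Ramsey \cite{Ramsey}) For all $n,q,t$ there is an $N$ such that every $t$-colouring of the $n$-subsets of $[N]$ is constant on the $n$-subsets of some $q$-set.
\item (Lebesgue; see \cite{HW}) In every uniformly bounded open cover of $\R^p$, some point lies in at least $p+1$ members.
\item (Miller \cite{Miller}) For $M\ge9$ the alternating group of degree $M$ is generated by an element of order $2$ and an element of order $3$.
\end{itemize}

A \emph{tree decomposition} of a graph $\Gamma$ assigns a set of vertices, called a \emph{bag}, to each node of a tree. Every edge of $\Gamma$ lies in a bag, and the nodes whose bags contain a given vertex form a non-empty subtree. The \emph{adhesion set} of an edge of the tree is the intersection of the bags at its ends. It meets every path of $\Gamma$ that goes from a bag on one side of that edge to a bag on the other side. The next lemma is a single-scale relative of the theorems on trees of spaces in \cite{BDtrees,Bonamy}. All distances in it are measured in $\Gamma$.

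\begin{lemma}\label{lemTree}
Let $\Gamma$ be a connected graph with a tree decomposition whose adhesion sets have diameter at most $r$. Suppose that, for some $D$, each bag has a partition into sets of diameter at most $D$ such that every subset of the bag of diameter at most $9r$ meets at most $m$ parts. Then $\mu_\Gamma(r)\le2m$.
\end{lemma}
\begin{proof}
Root the tree at a node with a non-empty bag, and fix a vertex $v_0$ in that bag. Let $|x|$ be the distance from $v_0$ to $x$, and put $j(x)=\lfloor|x|/r\rfloor$. A node is \emph{$j$-early} if it is the root, or if the adhesion set between it and its parent contains a vertex $z$ with $|z|\le(j-3)r$.

For each vertex $x$ choose a node $t(x)$ whose bag contains $x$. Let $b(x)$ be the last $j(x)$-early node on the path from the root to $t(x)$. We define a vertex $\pi(x)$ in the bag of $b(x)$. If $b(x)=t(x)$, let $\pi(x)=x$. Otherwise, a geodesic from $v_0$ to $x$ meets the adhesion set between $b(x)$ and the next node towards $t(x)$, and we let $\pi(x)$ be a vertex where it does. That next node is not $j(x)$-early, so $|\pi(x)|>(j(x)-3)r$. In both cases $\pi(x)$ is within distance $4r$ of $x$.

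Label $x$ by $j(x)$, by $b(x)$, and by the part of the bag of $b(x)$ that contains $\pi(x)$. The classes of this labelling have diameter at most $D+8r$.

Let $E$ have diameter at most $r$. The function $j$ takes at most two values on $E$. We claim that $b(x)=b(x')$ whenever $x,x'\in E$ and $j(x)=j(x')=j$. If not, we may assume that $b(x)$ is not an ancestor of $b(x')$. Then $b(x)$ is not the root. It is also not on the path from the root to $t(x')$, because it is $j$-early. So a geodesic from $x$ to $x'$ meets the adhesion set between $b(x)$ and its parent. Every vertex $z$ of that set has $|z|\le(j-2)r$. Hence $|x|\le(j-1)r$, a contradiction.

Therefore $\pi$ maps the points of $E$ with a given value of $j$ to a subset of one bag, of diameter at most $9r$. These points receive at most $m$ labels.
\end{proof}

A \emph{marked group} is a group with an ordered list of generators, and its word metric is taken with respect to that list. The \emph{diagonal product} of marked groups with lists of the same length is the subgroup of their direct product generated by the diagonal elements, marked by those elements.

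\begin{observation}\label{obsProduct}
If $Q$ is the diagonal product of finitely many marked groups $V_0,\dots,V_i$, then $\mu_Q(r)\le\prod_{j=0}^i\mu_{V_j}(r)$.
\end{observation}
\begin{proof}
Take the common refinement of the partitions pulled back along the projections, which are $1$-Lipschitz. If $x$ and $y$ lie in the same part, then $x^{-1}y$ has bounded length in every factor, and so it belongs to a fixed finite set.
\end{proof}

\begin{lemma}\label{lemLift}
Let $Q$ be a marked group with $\mu_Q(r)\le m$. There is an $R=R(Q,r,m)$ with the following property. If $G\to Q$ is an epimorphism that respects the markings, and its kernel has no non-trivial element of length at most $R$, then $\mu_G(r)\le m$.
\end{lemma}
\begin{proof}
Take a partition that witnesses $\mu_Q(r)\le m$, with parts of diameter at most $D$, and put $R=2D+r$. Fix a point $u$ in each part $U$. For every preimage $\tilde u$ of $u$, consider the set of preimages of points of $U$ that lie in $B(\tilde u,D)$. These sets cover the preimage of $U$ and have diameter at most $2D$. Distinct preimages of $u$ are more than $R$ apart, so the sets belonging to $U$ are more than $r$ apart. A subset of $G$ of diameter at most $r$ thus meets at most one set for each $U$, and its image meets at most $m$ parts $U$.
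\end{proof}

\section{Proofs}\label{appProofs}

\subsection{Metric spaces}

\restate{thmGraph}{Some connected, locally finite graph $X$ has $\ad_X(\lambda)\le4\lambda+3$, attained by sets of diameter at most $10\lambda$, and $d_X(\lambda)=\infty$, for all positive integers $\lambda$. If a space has $\liminf\ad_X(\lambda)/\lambda=0$, then $d_X$ is finite everywhere.}

\begin{proof}
Choose $K_n$ so that every $n$-colouring of the $n$-subsets of $[K_n]$ has a homogeneous set of size $2n$. Let $D_n$ be the graph on the words of length $n$ over $[K_n]$ in which two distinct words are adjacent if the last $n-1$ letters of one are the first $n-1$ letters of the other. Its diameter is at most $n$. Form $X$ from the ray $0,1,2,\dots$ by identifying, for each $n\ge1$, one vertex of $D_n$ with the vertex $2^n$ of the ray. Each $D_n$ is isometrically embedded in $X$.

Consider a colouring of $X$ with $t$ colours, and let $n\ge t$. By the choice of $K_n$ there are letters $a_1<\dots<a_{2n}$ such that the words $a_{j+1}\cdots a_{j+n}$, $0\le j\le n$, have the same colour. These words form a path. Its ends have no letter in common and each step introduces at most one letter, so the ends are at distance $n$. Hence $d_X(1)=\infty$.

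Now fix a positive integer $r$. If $n\le2r$, let $D_n$ be a single part. If $n>2r$, partition $D_n$ according to the letters in positions $r+1,\dots,n-r$. Shifting $r$ times in one direction and $r$ times back rewrites the $r$ letters at one end of a word. So these parts have diameter at most $4r$.

Suppose that $w'$ is reached from $w$ by at most $r$ shifts. Trace the letter of $w'$ in a position $p\in\{r+1,\dots,n-r\}$ backwards along the path. It moves by one position at each step, so it was never newly inserted. Thus $w'_p=w_{p+j}$, where $j\in\{-r,\dots,r\}$ is the net shift and does not depend on $p$. It follows that a subset of $D_n$ of diameter at most $r$ meets at most $2r+1$ parts.

Merge all the $D_n$ with $2^n\le r$ into one part, of diameter at most $3r$. The other graphs $D_n$ are more than $r$ apart. Partition the remaining vertices of the ray by intervals of $r+1$ consecutive integers. A set of diameter at most $r$ now meets at most $(2r+1)+1+2$ parts, and all parts have diameter at most $4r$. Taking $r=2\lambda$ in the proof of Observation \ref{obsCover} gives the required cover.

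For the last assertion, fix $\lambda$ and choose $R$ such that $m=\ad_X(R)+1$ satisfies $4m\lambda\le R$. Observation \ref{obsCover} gives $\mu_X(2m\lambda)\le m$, and Observation \ref{obsColour} gives $d_X(\lambda)\le m-1$.
\end{proof}

\subsection{Periodic graphs}

\begin{definition}[Balanced tuple]
A tuple $(v_1,\dots,v_q)$ of points of $\Z^T$ is \emph{flat} if, in each coordinate, its entries take their values among two consecutive integers. Each coordinate then splits $[q]$ into an unordered pair of complementary sets, one of which may be empty. A flat tuple is \emph{balanced} if each of the $2^{q-1}$ possible splits is given by exactly $T/2^{q-1}$ coordinates.
\end{definition}

Reorderings and subtuples of a balanced tuple are balanced, and its entries are distinct. The group $A_T$ preserves balanced $q$-tuples and acts transitively on them. Indeed, given two of them, permute the coordinates so that the splits agree, and then apply a suitable isometry of $\Z$ in each coordinate.

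\begin{lemma}\label{lemEmbed}
Let $p,N\ge1$ and $T=2^{2^pN}$. There is a map $\Psi:\Z^p\times[N]\to\Z^T$ with the following properties.
\begin{enumerate}
\item[(a)] Some fixed $p$ coordinates of $\Psi(x,\kappa)$ are the coordinates of $x$.
\item[(b)] If $\kappa_1,\dots,\kappa_q$ are distinct and $x^1,\dots,x^q$ are pairwise at distance at most $1$, then $\big(\Psi(x^1,\kappa_1),\dots,\Psi(x^q,\kappa_q)\big)$ is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
Index the $T$ coordinates by the functions $\xi:\Z_2^p\times[N]\to\{0,1\}$. Among them are the $p$ functions $\xi_j(x,\kappa)=x_j\bmod2$. Put $\Psi(x,\kappa)_{\xi_j}=x_j$, and put $\Psi(x,\kappa)_\xi=\xi(x\bmod2,\kappa)$ for every other $\xi$. Then (a) holds.

The tuple in (b) is flat. Every coordinate $\xi$, including the $\xi_j$, splits it in the same way as the function $\xi$ splits the $q$ distinct points $(x^i\bmod2,\kappa_i)$. Each pattern in $\{0,1\}^q$ is taken on these points by exactly $T/2^q$ functions, and each split corresponds to two patterns.
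\end{proof}

\restate{thmBlock}{For $h,t\ge1$ and $n=2h+1$ there are $T$, a graph $Y$ with an action of $A_T$, and an equivariant map $c:V(Y)\to\Z^T$ satisfying (i), (ii) and (iii).}

\begin{proof}
Choose $N$ so that every $t$-colouring of the $n$-subsets of $[N]$ has a homogeneous set of size $2n+1$. Put $B=\binom Nn$ and $p=2B^3$, and take $T$ and $\Psi$ from Lemma \ref{lemEmbed}.

The vertices of $Y$ are the balanced $n$-tuples, each identified with its reverse. We write $[v_1,\dots,v_n]$ for such a vertex and let $c$ map it to its middle entry $v_{h+1}$. Every balanced tuple $(v_0,\dots,v_n)$ gives an edge between $[v_0,\dots,v_{n-1}]$ and $[v_1,\dots,v_n]$. Such tuples exist by Lemma \ref{lemEmbed}.

(i) Both transitivity statements follow from the transitivity of $A_T$ on balanced tuples. Fix a balanced tuple $(v_0,\dots,v_n)$. Reversing the indices permutes the splits by an involution. So there is an involution $\pi$ of the coordinates that carries each split to its reverse and fixes every coordinate whose split is its own reverse.

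Combine $\pi$ with isometries of $\Z$ to get $\iota\in A_T$ with $\iota v_j=v_{n-j}$ for all $j$. In the coordinates where the tuple is constant, use the identity. Then $\iota^2$ does not permute coordinates, and in each remaining coordinate it fixes two integers. Hence $\iota^2=1$, and $\iota$ exchanges the ends of the edge given by the tuple.

(ii) Suppose that an entry of a vertex is $k<h$ positions away from the middle. Then it is an entry of each neighbouring vertex, at most $k+1$ positions away from the middle. By induction, if $y'$ is within distance $h$ of $y$, then $c(y')$ is one of the $n$ entries of $y$.

(iii) Suppose that some $t$-colouring has two-step clusters whose images under $c$ are uniformly bounded. For $u\in\R^p$ define a probability distribution on $\Z^p$ by
\[
\nu_u(x)=\prod_{j=1}^p\max\{0,\,1-|u_j-x_j|\}.
\]
It depends continuously on $u$. The points of its support are within distance $1$ of $u$ and of each other. Draw $x^1,\dots,x^N$ independently from $\nu_u$. For $I=\{\kappa_1<\dots<\kappa_n\}\subseteq[N]$, Lemma \ref{lemEmbed} gives a random vertex
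\[
y_I=\big[\Psi(x^{\kappa_1},\kappa_1),\dots,\Psi(x^{\kappa_n},\kappa_n)\big].
\]

For every outcome of the drawing there are $\kappa_1<\dots<\kappa_{2n+1}$ such that the vertices $y_I$, for $I\subseteq\{\kappa_1,\dots,\kappa_{2n+1}\}$, all have the same colour. Put $I_j=\{\kappa_{j+1},\dots,\kappa_{j+n}\}$ for $0\le j\le n+1$. By Lemma \ref{lemEmbed}, the vertices $y_{I_0},\dots,y_{I_{n+1}}$ form a walk. Since $n+1$ is even, its ends lie in the same two-step cluster. Moreover, $I_0$ and $I_{n+1}$ are disjoint.

Hence there are fixed disjoint $n$-sets $I$ and $I'$ such that $y_I$ and $y_{I'}$ lie in the same cluster with probability at least $B^{-2}$. These two vertices are independent. Summing over the clusters $C$, we get
\[
B^{-2}\le\sum_C\Pr(y_I\in C)\Pr(y_{I'}\in C)\le\max_C\Pr(y_I\in C).
\]

Define $w_C(u)=\sum_I\Pr(y_I\in C)$, where $I$ runs over all $n$-subsets of $[N]$. Each $w_C$ is continuous, $\sum_Cw_C(u)=B$, and we have shown that $\max_Cw_C(u)\ge B^{-2}$. So the open sets
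\[
U_C=\{u\in\R^p: w_C(u)>1/(2B^2)\}
\]
cover $\R^p$, and every point lies in fewer than $2B^3=p$ of them.

If $u\in U_C$, then $c(C)$ contains a point $\Psi(x,\kappa)$ with $x$ within distance $1$ of $u$. By Lemma \ref{lemEmbed}(a), the sets $U_C$ are uniformly bounded. This contradicts Lebesgue's theorem.
\end{proof}

\subsection{Groups}

The groups of this subsection are marked by generators $\tau,a,b,\iota$, or by $\tau,a,b$ alone. Of these, $a$ and $\iota$ are involutions and $b$ has order $3$. In a wreath product $\Sigma\wr\Z$, the letter $\tau$ is the generator of $\Z$, and conjugation $f\mapsto\tau f\tau^{-1}$ moves every lamp one position to the right.

\subsubsection{Lamplighter groups}

Let $\Lambda_0=(\Z_2\times\Z_3)\wr\Z$, where $a$ and $b$ generate the two factors of the lamp at position $0$. Now let $\Sigma$ be a finite perfect group generated by an element $\alpha$ of order $2$ and an element $\beta$ of order $3$, and let $k\ge1$. We write $\Lambda(\Sigma,k)$ for $\Sigma\wr\Z$, where $a$ is $\alpha$ at position $0$ and $b$ is $\beta$ at position $k$.

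\begin{lemma}\label{lemLamp}
Let $\Lambda=\Lambda(\Sigma,k)$.
\begin{enumerate}
\item[(a)] A word of length less than $k$ that is trivial in $\Lambda_0$ is trivial in $\Lambda$.
\item[(b)] There is an integer $\ell\ge k$ for which the copy of $\Sigma$ at position $2\ell$ has the following properties. Each of its non-trivial elements has length at least $\ell$ in $\Lambda$. Each of its elements is represented by a word of length at most $5\ell$ that is trivial in $\Lambda_0$ and in every $\Lambda(\Sigma',k')$ with $k'\ne k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The word has exponent sum zero in $\tau$. So it can be written as a product of conjugates $\tau^ja\tau^{-j}$ and $\tau^jb^{\pm1}\tau^{-j}$ in which any two of the exponents $j$ differ by less than $k$. In $\Lambda$, no conjugate of $a$ in this product occupies the same position as a conjugate of $b$. Hence all these conjugates commute, as they do in $\Lambda_0$, and the product is trivial.

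(b) Put $b'=\tau^{-k}b\tau^k$. In $\Lambda$, the elements $a$ and $b'$ generate the copy of $\Sigma$ at position $0$. As $\Sigma$ is perfect, each of its elements is a product of commutators of words in $a$ and $b'$. Such a product is trivial in $\Lambda_0$, and in $\Lambda(\Sigma',k')$ for $k'\ne k$, because $a$ and $b'$ commute in those groups.

Choose one such word for each element of $\Sigma$, and let $\ell\ge k$ bound their lengths in $\tau,a,b$. Conjugating by $\tau^{2\ell}$ gives the required words. Finally, a word of length less than $\ell$ changes no lamp to the right of position $\ell-1+k$, and $\ell-1+k<2\ell$.
\end{proof}

\subsubsection{Amalgams}

Take $h,t,n,T,Y,c$ as in Theorem \ref{thmBlock}. Let $\iota\in A_T$ be an involution that exchanges two adjacent vertices, and let $o$ be one of them. The stabiliser $S$ of $o$ fixes $c(o)$, so it is finite. Put $P=\langle S,\iota\rangle\le A_T$, and note that $\iota\notin S$.

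Embed $S$ in an alternating group $\Sigma$ of degree at least $9$. Given any $k\ge1$, let $\Lambda=\Lambda(\Sigma,k)$ and take $\ell$ from Lemma \ref{lemLamp}. Identify $S$ with its image in the lamp at position $2\ell$. We define the marked groups
\[
V=\Lambda*_SP\qquad\text{and}\qquad W=\Lambda_0*\langle\iota\rangle .
\]
We use the normal form theorem and the Bass--Serre tree of an amalgam \cite{Serre}. The left cosets of $\Lambda$ and $P$ are the nodes of this tree, and they are the bags of a tree decomposition of the Cayley graph of $V$. The adhesion sets are the left cosets of $S$, and they have diameter at most $5\ell$.

\begin{lemma}\label{lemAmalgam}
With this notation the following hold.
\begin{enumerate}
\item[(a)] A word of length less than $k$ that is trivial in $W$ is trivial in $V$.
\item[(b)] If $g\in P$ has length at most $R$ in $V$, then $go$ is within distance $R/\ell+1$ of $o$ in $Y$.
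\item[(c)] For every $r$, $\mu_W(r)\le4$ and $\mu_V(r)\le2(T+1)$.
\item[(d)] If $5\ell\le r\le(h-1)\ell/9$, then $\mu_V(r)\le2n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A word that is trivial in the free product $W$ can be reduced to the empty word by repeatedly deleting $\iota\iota$ or a subword in $\tau,a,b$ that is trivial in $\Lambda_0$. By Lemma \ref{lemLamp}(a), these deletions are valid in $V$.

(b) We first show that non-trivial elements of $S$ have length at least $\ell$ in $V$. A non-empty geodesic word of length less than $\ell$ alternates between single letters $\iota$ and non-trivial elements of $\Lambda$ of length less than $\ell$. By Lemma \ref{lemLamp}(b), none of these syllables lies in $S$. By the normal form theorem, the word does not represent an element of $S$.

Now take a geodesic from $1$ to $g$ and cut it at each of its visits to $P$. A piece that starts at $x\in P$ is either a single edge labelled $\iota$, or it starts with an edge in the bag $x\Lambda$. In the second case its next visit to $P$ is in the adhesion set $xS$. It then represents a non-trivial element of $S$ and has length at least $\ell$.

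So there are at most $R/\ell$ pieces of the second kind. No two pieces of the first kind are consecutive, so there are at most $R/\ell+1$ of them. Since $xso=xo$ for $s\in S$, and $x\iota o$ is adjacent to $xo$, the claim follows.

(c) By monotonicity we may assume that $r\ge5\ell$. Every bag of $V$ is a left translate of $\Lambda$ or $P$, so Observation \ref{obsDim} and Lemma \ref{lemTree} give $\mu_V(r)\le2(T+1)$. The same argument applies to $W$, whose bags are the cosets of $\Lambda_0$ and $\langle\iota\rangle$ and whose adhesion sets are single points.

(d) Partition $P$ according to the value of $c(go)=g\,c(o)$. The parts are left cosets of a finite subgroup, so they are uniformly bounded in $V$. Let $E\subseteq P$ have diameter at most $9r\le(h-1)\ell$, and let $g\in E$. By (b), the set $Eo$ lies in the ball of radius $h$ around $go$. By Theorem \ref{thmBlock}(ii), $E$ meets at most $n$ parts. Use translates of this partition in the cosets of $P$, use Observation \ref{obsDim} in the cosets of $\Lambda$, and apply Lemma \ref{lemTree}.
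\end{proof}

\subsubsection{The diagonal product}

\restate{thmGroup}{Given $\Phi$ and $\psi$, there are a $4$-generated group $G$ and scales $\lambda_i\to\infty$ such that $d_G(\lambda)\le\psi(\lambda)$ for large $\lambda$ and $d_G(\lambda_i)\ge i+\Phi(\ad_G(i\lambda_i))$ for all $i$.}

\begin{proof}
We construct amalgams $V_1,V_2,\dots$ as above, and attach the index $i$ to all the data of $V_i$. Let $Q_i$ be the diagonal product of $W,V_1,\dots,V_i$, with $Q_0=W$. Start with $M_0=4$ and $k_0=\rho_0=0$. At stage $i\ge1$, make the following choices in order.
\begin{enumerate}
\item Put $h_i=400i$, $n_i=2h_i+1$, $m_i=2n_iM_{i-1}$ and $t_i=i+\Phi(m_i)$.
\item Apply Theorem \ref{thmBlock} to $h_i$ and $t_i$. This gives $T_i$, $Y_i$, $S_i$, $P_i$ and $\Sigma_i$. Put $M_i=2(T_i+1)M_{i-1}$, and choose $\rho_i\ge\rho_{i-1}+1$ with $\psi(\rho_i)\ge M_i$.
\item Choose $k_i>k_{i-1}$ larger than $R(Q_{i-1},2M_{i-1}\rho_i,M_{i-1})$ and, if $i\ge2$, larger than $R(Q_{i-1},r_{i-1},m_{i-1})$. Here $R$ is the bound of Lemma \ref{lemLift}.
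\item The value $k_i$ determines $\ell_i$ and $V_i$. Put $\lambda_i=17\ell_i$ and $r_i=2i\lambda_i$.
\end{enumerate}
We have $5\ell_i\le r_i$ and $9r_i=306i\ell_i\le(h_i-1)\ell_i$. So Lemma \ref{lemAmalgam}(c),(d) and Observation \ref{obsProduct} give
\[
\mu_{Q_i}(r)\le M_i\ \text{ for all }r,\qquad\mu_{Q_i}(r_i)\le m_i .
\]
Together with $\mu_{Q_0}\le M_0$, these are the hypotheses needed for step 3 at the next stage. Let $G$ be the diagonal product of $W$ and all the $V_i$. Since $\ell_i\ge k_i$, we have $\lambda_i\to\infty$.

\emph{Upper bounds.} A word of length less than $k_{i+1}$ that is trivial in $Q_i$ is trivial in $W$. By Lemma \ref{lemAmalgam}(a), it is trivial in every $V_j$ with $j>i$, and hence in $G$. So Lemma \ref{lemLift} and step 3 give, for $i\ge1$,
\[
\mu_G(r_i)\le m_i\qquad\text{and}\qquad\mu_G(2M_i\rho_{i+1})\le M_i .
\]
The first bound and Observation \ref{obsCover} give $\ad_G(i\lambda_i)\le m_i$. The second bound and Observation \ref{obsColour} give
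\[
d_G(\lambda)\le d_G(\rho_{i+1})\le M_i\le\psi(\rho_i)\le\psi(\lambda)\qquad\text{for }\rho_i\le\lambda\le\rho_{i+1}.
\]

\emph{Lower bound.} It remains to prove that $d_G(\lambda_i)\ge t_i$. Fix $i$ and drop it from the notation. The numbers $k_j$ are distinct. So by Lemma \ref{lemLamp}(b), each $s\in S$ is represented by a word of length at most $5\ell$ that is trivial in every factor of $G$ other than $V$. The conjugate of this word by $\iota$ is also trivial in those factors. Hence the subgroup $K=\langle S,\iota S\iota\rangle$ of $P$ is a subgroup of $G$, supported in the factor $V$.

By Theorem \ref{thmBlock}(i), the neighbours of $o$ in $Y$ are the vertices $s\iota o$ with $s\in S$. Therefore the walks of length two from $go$ end at the vertices $gs\iota s'\iota o$ with $s,s'\in S$. Let $O$ be the set of vertices joined to $o$ by a walk of even length. For each $y\in O$ we can then choose $g_y\in K$ with $g_yo=y$. If $y,y'\in O$ are joined by a walk of length two, then $g_y^{-1}g_{y'}\in S(\iota S\iota)S$. In that case the distance between $g_y$ and $g_{y'}$ in $G$ is at most $15\ell+2\le\lambda$.

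Suppose that $G$ has a $t$-colouring with uniformly bounded $\lambda$-clusters, and give $y\in O$ the colour of $g_y$. If $y$ and $y'$ lie in the same two-step cluster, then $g_y$ and $g_{y'}$ lie in the same $\lambda$-cluster. So $g_y^{-1}g_{y'}$ belongs to a fixed finite subset of $K$. As $A_T$ acts by isometries, the distance between $c(y)=g_yc(o)$ and $c(y')=g_{y'}c(o)$ is bounded.

The classes of vertices of $Y$ joined by walks of even length are translates of $O$ under $A_T$, and each two-step cluster lies in one class. Transport the colouring of $O$ to each class by one element of $A_T$. The result is a $t$-colouring of $V(Y)$ that contradicts Theorem \ref{thmBlock}(iii).

Restoring the index, we conclude that
\[
d_G(\lambda_i)\ge t_i=i+\Phi(m_i)\ge i+\Phi\big(\ad_G(i\lambda_i)\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANWZ} G.~Arzhantseva, G.~A. Niblo, N.~Wright and J.~Zhang. A characterization for asymptotic dimension growth. \emph{Algebraic \& Geometric Topology}, 18:493--524, 2018.

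\bibitem{BDtrees} G.~Bell and A.~Dranishnikov. On asymptotic dimension of groups acting on trees. \emph{Geometriae Dedicata}, 103:89--101, 2004.

\bibitem{BD} G.~Bell and A.~Dranishnikov. Asymptotic dimension. \emph{Topology and its Applications}, 155:1265--1296, 2008.

\bibitem{Bonamy} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H. Liu, F.~Pirot and A.~Scott. Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces. arXiv:2012.02435, 2020.

\bibitem{BZ} J.~Brieussel and T.~Zheng. Speed of random walks, isoperimetry and compression of finitely generated groups. \emph{Annals of Mathematics}, 193:1--105, 2021.

\bibitem{Dran} A.~Dranishnikov. Groups with a polynomial dimension growth. \emph{Geometriae Dedicata}, 119:1--15, 2006.

\bibitem{DS} A.~Dranishnikov and M.~Sapir. On the dimension growth of groups. arXiv:1008.3868v4, 2012. Corrected and expanded version of \emph{Journal of Algebra}, 347:23--39, 2011; numbering refers to the arXiv version.

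\bibitem{DSm} A.~Dranishnikov and J.~Smith. Asymptotic dimension of discrete groups. \emph{Fundamenta Mathematicae}, 189:27--34, 2006.

\bibitem{EFHKRS} P.~Erd\H{o}s, Z.~F\"uredi, A.~Hajnal, P.~Komj\'ath, V.~R\"odl and \'A.~Seress. Coloring graphs with locally few colors. \emph{Discrete Mathematics}, 59:21--34, 1986.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of infinite graphs. In \emph{Theory of Graphs (Tihany, 1966)}, pages 83--98. Academic Press, 1968.

\bibitem{GSU} M.~Goetze, P.~Stumpf and T.~Ueckerdt. Boundedness and separation in the graph covering number framework. arXiv:2504.17458, 2025.

\bibitem{GMRS} J.~Greb\'ik, A.~S. Marks, V.~Rozho\v{n} and F.~Shinko. Borel dimension growth and hyperfiniteness. arXiv:2608.22565, 2026.

\bibitem{Gromov} M.~Gromov. Spaces and questions. \emph{Geometric and Functional Analysis}, Special Volume, Part I, pages 118--161, 2000.

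\bibitem{HW} W.~Hurewicz and H.~Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{Miller} G.~A. Miller. On the groups generated by two operators. \emph{Bulletin of the American Mathematical Society}, 7:424--426, 1901.

\bibitem{NN} B.~H. Neumann and H.~Neumann. Embedding theorems for groups. \emph{Journal of the London Mathematical Society}, 34:465--479, 1959.

\bibitem{Ozawa} N.~Ozawa. Metric spaces with subexponential asymptotic dimension growth. \emph{International Journal of Algebra and Computation}, 22:1250011, 2012.

\bibitem{Ramsey} F.~P. Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society}, 30:264--286, 1930.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{WWZZ} H.~Wang, Y.~Wang, J.~Zhang and D.~Zhou. Dynamic asymptotic dimension growth for group actions and groupoids. arXiv:2411.19712, 2024.

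\end{thebibliography}
\end{document}
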